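\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Counting discrete Morse functions]{The number of discrete Morse functions on the simplex and a gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the number $f(n)$ of perfect discrete Morse functions (dMfs) on the $n$-simplex, a problem going back to Chari and Joswig. Their bounds place $f(n)$ between roughly $1.289^{2^n}$ and $(\sqrt{n+1})^{2^n}$. We prove that $f(n)=(c-o(1))^{2^n}$ for a constant $c$ with $5/2<c<4$.
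The strict upper bound is a case of a general Gap theorem: there is an absolute $\delta>0$ such that a simplicial or polytopal complex with $N$ cells, of any dimension, has at most $(2-\delta)^N$ perfect dMfs with prescribed critical cells.
Finally, we show that the corresponding count of higher-dimensional spanning trees has growth constant exactly $4$, and that almost every perfect matching on the poset graph of the simplex is far from all dMfs.
\end{abstract}

\maketitle

\section{Introduction}

A discrete Morse function on a cell complex, in the sense of Forman \cite{forman}, pairs some of the cells with cells of one dimension higher, in such a way that the resulting flow has no closed orbits. As usual we identify two functions giving the same pairing, and call the equivalence class a \emph{dMf}. The unpaired cells are called critical, and a dMf is perfect if it has no more of them than the homology requires.

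On the $2$-sphere, perfect dMfs amount to spanning trees. Building on Kauffman \cite{kauffman} and on Kenyon, Propp and Wilson \cite{kpw}, Celoria and Yerolemou \cite{cy} showed that, on the cell structure defined by a knot diagram, a perfect dMf is the same as a spanning tree of the black graph together with one vertex of each colour. In particular, these dMfs are counted by a determinant. They also point out \cite[Sec.~5]{cy} that the counting problem is open for a complex as basic as the simplex.
\bigskip

This problem is due to Chari and Joswig \cite{cj}. Let $f(n)$ be the number of perfect dMfs on the $n$-simplex $\Delta^n$, or equivalently the number of top-dimensional simplices in its discrete Morse complex. The first values are $f(1)=2$, $f(2)=9$ and $f(3)=256$, and Scoville \cite{scoville} recently computed $f(4)=380125$.

Chari and Joswig obtained a lower bound growing roughly like $1.289^{2^n}$ from a recursive construction. In the other direction, they encoded a perfect dMf as a sequence of higher-dimensional spanning trees, and deduced from Kalai's weighted count of such trees \cite{kalai} that $f(n)\le (n+1)^{2^{n-1}}$. This upper bound is exact for $n\le 3$ and exceeds the true value by less than three per cent for $n=4$. To our knowledge it has not been improved, and it was not known whether $f(n)^{1/2^n}$ stays bounded. We prove the following.

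\begin{theorem}\label{thm:simplexintro}
The sequence $f(n)^{1/2^n}$ is non-decreasing and converges to a constant $c$ with
$$\tfrac52<c<4 .$$
\end{theorem}

Our starting point is to record only, for each cell, whether it is paired upwards, paired downwards or critical. This information determines the dMf (Proposition~\ref{prop:type}). Hence a complex with $N$ cells has at most $2^N$ dMfs with given critical cells, and the weak inequality $c\le4$ is elementary. The same bound holds for acyclic matchings on any graded poset, and uses no topology. Our main result is that for cell complexes it is always wrong by an exponential factor, at a rate that does not depend on the complex or on its dimension.

\begin{theorem}[Gap]\label{thm:gapintro}
There is an absolute constant $\delta>0$ such that every simplicial or polytopal complex with $N$ cells has at most $(2-\delta)^N$ perfect dMfs with any prescribed set of critical cells.
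\end{theorem}

The difficulty lies in the uniformity. A cell can only be paired with one of its neighbours, but in dimension $n$ the obvious restrictions of this kind exclude a proportion of the local patterns that is exponentially small in $n$. We use instead the order in which a dMf collapses the complex. A rank argument (Lemma~\ref{lem:rank}) shows that, at certain moments of the collapse, the direction in which a cell is paired is forced by what has happened so far. We then run the collapse three times, uncovering the information in three different orders, to show that a fixed proportion of the cells can be predicted in this way.
\bigskip

Finally, we compare dMfs with spanning trees and with general matchings. We prove (Theorem~\ref{thm:trees}) that the number of sequences of spanning trees in the Chari--Joswig encoding is $(4-o(1))^{2^n}$. So counting trees, however precisely, cannot give $c<4$, and the correspondence between trees and dMfs on the $2$-sphere fails for $\Delta^n$ by a doubly exponential factor. We also quantify the observation from \cite[Sec.~7]{cy} that dMfs are not dense among matchings (Proposition~\ref{prop:far}).

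We have not been able to find the value of $c$, and the constant $\delta$ given by our proof is extremely small. The bound $c>5/2$ uses the computed value of $f(4)$; without it we obtain $c>12/5$. Nothing else in the paper relies on a computer.

\section{Discrete Morse functions}\label{sec:dmf}

Let $X$ be a finite regular CW complex. Its \emph{poset graph} $\mathcal{H}(X)$ has the cells of $X$ as vertices, and an edge directed from $y$ to $x$ whenever $x$ is a face of $y$ of codimension one.

\begin{definition}[\cite{forman,cj}]
A \emph{dMf} on $X$ is a matching on $\mathcal{H}(X)$ that is \emph{acyclic}: reversing its edges creates no directed cycle. Unmatched cells are \emph{critical}.
\end{definition}

After the reversal, no directed path has two consecutive upward steps. A directed cycle has as many upward as downward steps, so it alternates between the two and involves only two consecutive dimensions. Thus a matching is acyclic exactly when, for each $k$, there is no cycle of $k$-cells and $(k+1)$-cells whose edges are alternately in and out of the matching.

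Fix a field $\F$. A dMf is \emph{perfect} if, for every $k$, its number of critical $k$-cells is the Betti number $b_k$ of $X$ over $\F$. On $\Delta^n$ this means that the only critical cell is a vertex.

\begin{remark}\label{rmk:rank}
Let $r_k$ be the rank of the boundary map from $(k+1)$-chains to $k$-chains, and let $m_k$ be the number of pairs between these two dimensions in a perfect dMf. The number of $k$-cells equals both $m_k+m_{k-1}+b_k$ and $r_k+r_{k-1}+b_k$. Since $m_{-1}=r_{-1}=0$, we get $m_k=r_k$ for all $k$.

Moreover, as $X$ is regular, the entries of the boundary matrix are $\pm1$ on the edges of $\mathcal{H}(X)$ and $0$ elsewhere.
\end{remark}

We say that $X$ is \emph{square-free} if two distinct cells never have two faces of codimension one in common. All simplicial and polytopal complexes are square-free.

\section{From discrete Morse functions to pairs of sets}\label{sec:pairs}

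In this section we replace a dMf by a list of subsets of cells, and describe how the subsets determine a collapse.

\begin{definition}
The \emph{type} of a dMf assigns to each cell the label \emph{up}, \emph{down} or \emph{critical}, according to whether it is matched with a cell of higher dimension, matched with a cell of lower dimension, or unmatched.
\end{definition}

The next fact underlies the encoding by trees in \cite{cj}. In graph theory it is the basic property of uniquely restricted matchings \cite{ghl}.

\begin{proposition}\label{prop:type}
A dMf is determined by its type. In particular, if $X$ has $N$ cells, then it has at most $3^N$ dMfs, and at most $2^N$ with a given set of critical cells.
\end{proposition}
\begin{proof}
Two dMfs of the same type restrict to two bijections between the $k$-cells labelled up and the $(k+1)$-cells labelled down. If these differ for some $k$, their symmetric difference contains an alternating cycle, contradicting acyclicity.
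\end{proof}

It is convenient to treat two consecutive dimensions abstractly. Let $\partial$ be a matrix over $\F$ of rank $r$, with rows indexed by a finite set $R$ and columns by a disjoint finite set $F$. We call the elements of $R$ \emph{ridges} and those of $F$ \emph{faces}. A ridge and a face are \emph{neighbours} if the corresponding entry of $\partial$ is non-zero, and $\partial$ is \emph{square-free} if this bipartite graph has no cycle of length $4$.

\begin{definition}
A pair $(U,D)$, with $U\subseteq R$ and $D\subseteq F$, is \emph{perfect} if $|U|=|D|=r$ and the graph induced on $U\cup D$ has a perfect matching $\mu\colon U\to D$ with no alternating cycle. We write $\cP$ for the set of perfect pairs.
\end{definition}

By Remark~\ref{rmk:rank}, a perfect dMf gives a perfect pair for each boundary matrix of $X$: take for $U$ the $k$-cells labelled up, and for $D$ the $(k+1)$-cells labelled down.
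\bigskip

The following process is defined for \emph{every} pair $(U,D)$, perfect or not. It performs in rounds all the elementary collapses through ridges in $U$; coding theorists will recognise the peeling decoder \cite{lmss}.

Set $F_0=F$. Given $F_i$, let $D_i=D\cap F_i$, and let the \emph{degree} $\deg_i(u)$ of a ridge $u\in R$ at time $i$ be its number of neighbours in $D_i$. If $\deg_i(u)=1$, we say that $u$ \emph{points at} its unique neighbour in $D_i$. Note that this is defined also when $u\notin U$. Put
$$A_i=\{u\in U : \deg_i(u)=1\},$$
and obtain $F_{i+1}$ from $F_i$ by removing all neighbours of ridges in $A_i$. The \emph{collapse} of $(U,D)$ is this sequence of sets, stopped when $A_i$ is empty. A ridge that points at a face keeps pointing at it until that face is removed.

\begin{lemma}\label{lem:collapse}
If $(U,D)$ is perfect, then the sets $A_i$ partition $U$, and $\mu(A_i)=D_i\setminus D_{i+1}$ for all $i$. In particular, every face in $D$ is eventually removed.
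\end{lemma}
\begin{proof}
Let $U_i=U\setminus(A_0\cup\dots\cup A_{i-1})$, and assume inductively that $\mu(U_i)=D_i$. Ridges in $U\setminus U_i$ have degree $0$ at time $i$, so $A_i\subseteq U_i$, and each $u\in A_i$ points at $\mu(u)$. Therefore $\mu(A_i)=D_i\setminus D_{i+1}$ and $\mu(U_{i+1})=D_{i+1}$.

Suppose that $U_i$ is non-empty and $A_i$ is empty. Then each $u\in U_i$ has a neighbour $\mu(u')$ with $u'\in U_i\setminus\{u\}$. Iterating $u\mapsto u'$ produces an alternating cycle, which is impossible.
\end{proof}

So far we have not used the condition $|U|=r$. It enters through the next lemma, which says that the collapse also controls the ridges outside $U$ and the faces outside $D$.

\begin{lemma}\label{lem:rank}
Let $(U,D)$ be perfect. If a vector in the row space of $\partial$ vanishes on $D_i$, then it vanishes on all of $F_i$.
\end{lemma}
\begin{proof}
Write $\partial_u$ for the row indexed by $u$, and consider $v=\sum_{u\in U}\lambda_u\partial_u$ with the $\lambda_u$ not all zero. Choose $u\in A_j$ with $\lambda_u\neq0$ and $j$ as large as possible. The face $\mu(u)$ lies in $D_j$. By Lemma~\ref{lem:collapse}, its only neighbour in $A_0\cup\dots\cup A_j$ is $u$. Hence $v$ does not vanish at $\mu(u)$.

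This shows first that the $r$ rows indexed by $U$ are independent, so every non-zero vector in the row space has the above form. Next, if $v$ vanishes on $D_i$, then $\mu(u)\notin D_i$, and so $j<i$. Thus $v$ is a combination of rows indexed by $A_0\cup\dots\cup A_{i-1}$, and these vanish on $F_i$ by definition.
\end{proof}

\begin{corollary}\label{cor:forced}
Let $\partial$ be square-free and let $(U,D)$ be perfect.
\begin{enumerate}
\item If a face is the only neighbour in $F_i$ of some ridge, then it belongs to $D$.
\item If two distinct ridges point at $d$ at time $i$, then $d$ is their only neighbour in $F_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) failed, the row of that ridge would vanish on $D_i$ but not on $F_i$. For (2), call the two ridges $u$ and $u'$. For a suitable $\lambda\neq0$ the vector $\partial_u-\lambda\partial_{u'}$ vanishes on $D_i$, and hence on $F_i$. So $u$ and $u'$ have the same neighbours in $F_i$. As $\partial$ is square-free, they have only one.
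\end{proof}

\section{Counting discrete Morse functions on the simplex}\label{sec:counting}

We now prove Theorem~\ref{thm:simplexintro}, except for the strict inequality $c<4$.

Adding the empty face to $\mathcal{H}(\Delta^n)$ gives the graph $Q_{n+1}$ of the $(n+1)$-cube, whose vertices are the subsets of $\{0,\dots,n\}$ and whose edges are directed downwards. The \emph{direction} of an edge is the element in which its endpoints differ. Matching the critical vertex with the empty face identifies perfect dMfs on $\Delta^n$ with acyclic perfect matchings on $Q_{n+1}$. Indeed the new pair lies on no alternating cycle, as the two lowest levels span a tree.

The following lemma uses the same splitting of the cube as the construction in \cite{cj}.

\begin{lemma}\label{lem:recursion}
We have $f(n)\ge f(n-1)^2$ for $n\ge1$, and
$$f(n)\ge (n+1)f(n-1)^2-\binom{n+1}{2}f(n-2)^4\qquad\text{for } n\ge2 .$$
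\end{lemma}
\begin{proof}
If a matching has no edge in a given direction, then all edges in that direction keep pointing downwards, and no directed cycle can use them. So the acyclic perfect matchings avoiding one given direction are the pairs of acyclic perfect matchings on two copies of $Q_n$, and there are $f(n-1)^2$ of them. Likewise, exactly $f(n-2)^4$ avoid two given directions. The second inequality follows from the first two terms of inclusion--exclusion.
\end{proof}

\begin{proposition}\label{prop:limit}
The sequence $f(n)^{1/2^n}$ is non-decreasing, and its limit $c$ satisfies $5/2<c\le4$.
\end{proposition}
\begin{proof}
Monotonicity is the first part of Lemma~\ref{lem:recursion}. There are $n+1$ choices of critical vertex, so Proposition~\ref{prop:type} gives $f(n)\le(n+1)2^{2^{n+1}}$, and $c\le 4$.

Put $\rho_n=f(n)/f(n-1)^2$. For every $m$ we have
\begin{equation}\label{eqn:product}
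c^{2^m}=f(m)\prod_{j\ge1}\rho_{m+j}^{\,1/2^j},
\end{equation}
and Lemma~\ref{lem:recursion} becomes
\begin{equation}\label{eqn:rho}
\rho_n\ge n+1-\binom{n+1}{2}\rho_{n-1}^{-2}.
\end{equation}
For $n\ge5$ we have $\binom{n+1}{2}\le(n-1)^2$, so $\rho_{n-1}\ge n-1$ implies $\rho_n\ge n$.

From $f(3)=256$ and $f(4)=380125$ \cite{scoville} we get $\rho_4>5.8$. Then \eqref{eqn:rho} gives $\rho_5>5.5$, $\rho_6>6.3$, $\rho_7\ge7$, and $\rho_n\ge8$ for $n\ge8$. By \eqref{eqn:product},
$$c^{16}\ge380125\cdot5.5^{1/2}\cdot6.3^{1/4}\cdot7^{1/8}\cdot8^{1/8}>380125\cdot6.14>(5/2)^{16}.$$
\end{proof}

\begin{example}
A slightly weaker bound can be obtained by hand. Perfect dMfs on $\Delta^3$ correspond to perfect dMfs on its boundary, by matching the critical triangle with the $3$-cell. This boundary is the cell structure on $S^2$ defined by the standard diagram of the Borromean rings. Choosing a spanning tree, a vertex and a triangle, as in \cite{cy}, recovers $f(3)=16\cdot4\cdot4$.

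Thus $\rho_3=256/81$, and \eqref{eqn:rho} gives $\rho_4>3.9$ and $\rho_n\ge5$ for $n\ge5$. Hence $c^8\ge256\sqrt{3.9\cdot5}>(12/5)^8$.
\end{example}

\section{The Gap theorem}\label{sec:gap}

We prove Theorem~\ref{thm:gapintro} in the following form.

\begin{theorem}[Gap]\label{thm:gap}
There is an absolute constant $\delta>0$ such that, over any field, a square-free regular CW complex with $N$ cells has at most $(2-\delta)^N$ perfect dMfs with any prescribed set of critical cells.
\end{theorem}

Applied to $\Delta^n$, this gives $f(n)\le(n+1)(2-\delta)^{2^{n+1}}$. So $c\le(2-\delta)^2<4$, which completes the proof of Theorem~\ref{thm:simplexintro}.
\bigskip

Throughout this section, $\partial$ is a square-free matrix of rank $r$, and $s=|R|+|F|\ge1$. We choose $(U,D)$ uniformly among all $2^s$ pairs. Thus each ridge and each face carries an independent fair bit, recording whether it belongs to $U\cup D$. Our goal is to show that $\Prob(\cP)$ is exponentially small in $s$.

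By a \emph{procedure} we mean a deterministic rule for inspecting these bits, in which each decision depends only on the bits seen so far. A procedure may announce a \emph{trial}: it names some bits not yet inspected and a value, and then inspects those bits. The trial \emph{succeeds} if they all have the named value.

Suppose that every trial involves at most $J$ bits. Each trial then succeeds with probability at least $2^{-J}$, conditionally on the past. If we append successful trials after the procedure stops, the outcomes dominate independent Bernoulli variables of mean $2^{-J}$. So, for any real $m>0$, Chernoff's bound gives
\begin{equation}\label{eqn:chernoff}
\Prob\big(\text{at least $m$ trials, and fewer than $2^{-J-1}m$ successes}\big)\le\exp(-2^{-J-3}m).
\end{equation}
If every trial involves exactly one bit, we also have
\begin{equation}\label{eqn:allsuccess}
\Prob\big(\text{at least $m$ trials, all of them successful}\big)\le2^{-m}.
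\end{equation}

\begin{definition}
A face $d\in D$ is \emph{doubled} if, at some time in the collapse, at least two ridges point at it. The first such time is denoted by $\tau(d)$.

Given a set $H\subseteq F$, a face $d\in H\cap D$ is \emph{$H$-predictable} if it is doubled, and each neighbour of $d$ in $U$ has at least two neighbours in $D_{\tau(d)}\setminus H$.
\end{definition}

We think of the faces in $H$ as hidden. If $d$ is predictable, the collapse can be followed up to time $\tau(d)$ without looking at $d$, and then Corollary~\ref{cor:forced} tells us that $d\in D$.

The theorem rests on three lemmas, each proved with its own procedure. Set
$$\alpha=10^{-6},\qquad\beta=2^{-161}\alpha .$$
Let $\cP'$ be the set of perfect pairs with at least $s/20$ doubled faces, and let $\cP_H$ be the set of perfect pairs with at least $\beta s$ faces that are $H$-predictable.

\begin{lemma}\label{lem:doubled}
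$\Prob(\cP\setminus\cP')\le e^{-s/80}$.
\end{lemma}
\begin{proof}
If $r<s/5$, then a perfect pair has $|U|+|D|<2s/5$, and Hoeffding's inequality gives $\Prob(\cP)\le e^{-s/50}$. So assume that $r\ge s/5$.

Start by inspecting all the faces. At time $i$, go through the uninspected ridges of degree $1$ in a fixed order, and inspect them. This determines $A_i$, so the procedure can follow the collapse. Whenever the ridge about to be inspected is the first one found to point at its face, announce a trial, which succeeds if the ridge is not in $U$.

Let $(U,D)$ be perfect. By Lemma~\ref{lem:collapse} there is exactly one trial for each $d\in D$, and so there are at least $s/5$ trials. If the trial for $d$ succeeds, a ridge outside $U$ points at $d$ from then on. A ridge in $U$ must also point at $d$ for it to be removed, so $d$ is doubled. Now apply \eqref{eqn:chernoff} with $J=1$ and $m=s/5$.
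\end{proof}

\begin{lemma}\label{lem:predict}
For every $H\subseteq F$ we have $\Prob(\cP_H)\le2^{-\beta s}$.
\end{lemma}
\begin{proof}
Start by inspecting all the ridges, and all the faces outside $H$. At time $i$ the sets $F_i$ and $D_i\setminus H$ will be known, and we perform two steps.
\begin{enumerate}
\item[(a)] For each uninspected face that is the only neighbour in $F_i$ of some ridge, announce a trial, which succeeds if the face is in $D$.
\item[(b)] For each $u\in U$ with at most one neighbour in $D_i\setminus H$, inspect all the neighbours of $u$ in $F_i$.
\end{enumerate}
The ridges of $U$ not considered in (b) have degree at least $2$. So these steps determine $A_i$, and hence $F_{i+1}$.

Let $(U,D)$ be perfect. By Corollary~\ref{cor:forced}(1), every trial succeeds. Let $d$ be $H$-predictable. For $i\le\tau(d)$ we have $D_i\supseteq D_{\tau(d)}$, so step (b) does not inspect $d$ at time $i$. By Corollary~\ref{cor:forced}(2), $d$ is the only neighbour in $F_{\tau(d)}$ of some ridge. Hence $d$ is inspected in step (a), at time $\tau(d)$ at the latest. So on $\cP_H$ there are at least $\beta s$ trials, and \eqref{eqn:allsuccess} applies.
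\end{proof}

\begin{lemma}\label{lem:hide}
There is a set $H\subseteq F$ such that $\alpha\,\Prob(\cP')\le\Prob(\cP_H)+e^{-\beta s/4}$.
\end{lemma}

This last lemma is the delicate one. We postpone its proof and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The three lemmas give
$$\Prob(\cP)\le e^{-s/80}+\alpha^{-1}\big(2^{-\beta s}+e^{-\beta s/4}\big)\le2^{22}e^{-\beta s/4}.$$
We also have $\Prob(\cP)\le1/2$, because $|U|+|D|$ is constant on $\cP$. Therefore $\Prob(\cP)^{23}\le e^{-\beta s/4}$, that is,
\begin{equation}\label{eqn:layer}
|\cP|\le(2-\delta)^s,\qquad\text{where } 2-\delta=2e^{-\beta/92}.
\end{equation}

Now let $X$ be as in the statement, and fix the critical cells. For each even $k\le\dim X$, consider the boundary matrix whose ridges are the $k$-cells and whose faces are the $(k+1)$-cells. These matrices are square-free, and each cell of $X$ occurs in exactly one of them. A perfect dMf gives a perfect pair $(U,D)$ for each of them.

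These pairs determine the type of the dMf. Indeed, a non-critical cell of even dimension is labelled up if it lies in the relevant $U$, and down otherwise; a non-critical cell of odd dimension is labelled down if it lies in the relevant $D$, and up otherwise. We conclude by Proposition~\ref{prop:type}, multiplying the bounds \eqref{eqn:layer} over all even $k$.
\end{proof}

It remains to prove Lemma~\ref{lem:hide}. If $H$ is sparse, the main obstacle to a doubled face being predictable is a neighbour in $U$ of degree at most $2$. On average a face has a bounded number of neighbours of such low degree, whatever the dimension. So there should be a fixed positive probability that none of them is in $U$. The following definition ensures that these events can be tested one after another without interfering.

Given a perfect pair, order the faces in $D$ by the time at which they are removed, breaking ties with a fixed order on $F$. The \emph{last two neighbours} of a ridge are its two latest neighbours in $D$ for this order, or all its neighbours in $D$ if it has fewer than two. As $D_i$ is a final segment of $D$, if $\deg_i(u)\le2$ then the neighbours of $u$ in $D_i$ are among its last two.

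\begin{definition}
Let $(U,D)$ be perfect. A doubled face $d\in H$ is \emph{$H$-isolated} if the following hold at time $\tau=\tau(d)$:
\begin{enumerate}
\item[(I1)] at most $160$ neighbours of $d$ have degree at most $2$;
\item[(I2)] each neighbour of $d$ of degree at least $3$ has at least two neighbours in $D_\tau\setminus H$;
\item[(I3)] for each neighbour $u$ of $d$ of degree at most $2$, the only element of $H$ among the last two neighbours of $u$ is $d$.
\end{enumerate}
We write $\mathcal{I}_H$ for the set of perfect pairs with at least $\alpha s$ faces that are $H$-isolated.
\end{definition}

\begin{lemma}\label{lem:isolated}
There is a set $H\subseteq F$ such that $\Prob(\mathcal{I}_H)\ge\alpha\,\Prob(\cP')$.
\end{lemma}
\begin{proof}
Fix a pair in $\cP'$. For $d\in D$ and a neighbour $u$ of $d$, let $k(u,d)$ be the number of neighbours of $u$ in $D$ that are equal to $d$ or later than $d$. Define the \emph{weight}
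$$w(d)=\sum_{u}2^{-k(u,d)},$$
where $u$ ranges over the neighbours of $d$. For a fixed ridge $u$ the numbers $k(u,d)$ are distinct positive integers, so $\sum_{d\in D}w(d)\le|R|\le s$. At most $s/40$ faces can therefore have weight above $40$, and at least $s/40$ doubled faces have weight at most $40$.

Let $d$ be one of these, and let $\tau=\tau(d)$. Since $d$ lies in the final segment $D_\tau$, each neighbour $u$ of $d$ satisfies
\begin{equation}\label{eqn:degree}
\deg_\tau(u)\ge k(u,d).
\end{equation}
Each neighbour of degree at most $2$ thus contributes at least $1/4$ to $w(d)$, which proves (I1).

Now choose $H$ at random, including each face independently with probability $p=1/1280$, and condition on $d\in H$. Consider a neighbour $u$ of $d$, and put $j=\deg_\tau(u)$. If $j\le2$, then $u$ violates (I3) with probability at most $p$. If $j\ge3$, then $u$ violates (I2) only when at least $j-2$ of its other $j-1$ neighbours in $D_\tau$ lie in $H$. This has probability at most $(j-1)p^{j-2}$. In both cases the probability is at most $16p\,2^{-j}$.

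By \eqref{eqn:degree}, the conditional probability that $d$ is not isolated is at most $16p\,w(d)\le1/2$. So the expected number of isolated faces is at least
$$\frac{s}{40}\cdot\frac p2=\frac{s}{102400}\ge2\alpha s .$$
This number never exceeds $s$, so it is at least $\alpha s$ with probability at least $\alpha$.

We have shown that each pair in $\cP'$ belongs to $\mathcal{I}_H$ with probability at least $\alpha$ over the choice of $H$. The statement follows by averaging.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Fix $H$ as in Lemma~\ref{lem:isolated}. It is enough to prove that $\Prob(\mathcal{I}_H\setminus\cP_H)\le e^{-\beta s/4}$.

Start by inspecting all the faces. At time $i$ the sets $D_0,\dots,D_i$ will be known, and we perform two steps.
\begin{enumerate}
\item[(a)] Go in a fixed order through the doubled faces $d\in H$ that have $\tau(d)=i$ and satisfy (I1) and (I2). These conditions depend only on $H$ and $D_0,\dots,D_i$, and make sense for any pair. Let $L(d)$ be the set of neighbours of $d$ of degree at most $2$ at time $i$. If no ridge in $L(d)$ has so far been found to lie in $U$, announce a trial on the uninspected ridges in $L(d)$. It succeeds if none of them lies in $U$.
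\item[(b)] Inspect all remaining ridges of degree $1$. This determines $A_i$ and $D_{i+1}$.
\end{enumerate}
By (I1), each trial involves at most $160$ bits. If the trial for $d$ succeeds, then $L(d)$ is disjoint from $U$, and (I2) shows that $d$ is $H$-predictable.

We claim that, for a perfect pair, every $H$-isolated face $d$ gives rise to a trial. Suppose that some $u\in L(d)$ has been inspected before $d$ is considered. We need to check that $u\notin U$.

First, $u$ cannot have been inspected in the trial for another face $d'\in H$. At the time $\tau(d')\le\tau(d)$ of that trial, $u$ would have had degree at most $2$, with both $d$ and $d'$ in $D_{\tau(d')}$. These would then be the last two neighbours of $u$, contradicting (I3).

So $u$ was inspected in step (b), at some time $i<\tau(d)$. It then had degree $1$, and $d\in D_i$, so it pointed at $d$. As $d$ still belongs to $D_{i+1}$, we conclude that $u\notin U$. This proves the claim.

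On $\mathcal{I}_H\setminus\cP_H$ there are therefore at least $\alpha s$ trials, and fewer than $\beta s=2^{-161}\alpha s$ successes. By \eqref{eqn:chernoff} with $J=160$ and $m=\alpha s$, this has probability at most $e^{-\beta s/4}$.
\end{proof}

\begin{remark}
The proof shows that $\delta=10^{-57}$ is admissible. We have made no attempt to optimise the constants, since the method is unlikely to come close to the best value.
\end{remark}

\section{Trees and complexes}\label{sec:complexes}

In this section we compare the dMfs on $\Delta^n$ with two larger families of objects. Write $\nu=n+1$ for the number of vertices. Logarithms are natural unless a base is indicated.

For $1\le k\le n$, let $E_k$ be the set of faces of $\Delta^n$ with $k$ vertices. Their boundaries in the augmented chain complex over $\F$ define a matroid on $E_k$, of rank $\binom{\nu-1}{k-1}=\frac k\nu|E_k|$, which is invariant under permutations of the vertices. Its bases are the \emph{spanning trees} of dimension $k-1$. Let $t_k$ be their number, and set $t(n)=t_1\cdots t_n$.

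In an acyclic perfect matching on $Q_\nu$, the elements of $E_k$ matched downwards form a spanning tree: there are $\binom{\nu-1}{k-1}$ of them, and they index the columns of an invertible triangular submatrix. These trees determine the type, so $f(n)\le t(n)$. For $\F=\Q$, Kalai \cite{kalai} proved that the trees in $E_k$, each weighted by the squared order of its torsion homology, have total weight $\nu^{\binom{\nu-2}{k-1}}$. Multiplying over $k$ gives the upper bound of Chari and Joswig. The unweighted count is a different problem; see \cite{lp} for the case of fixed dimension.

\begin{theorem}\label{thm:trees}
Over any field, $t(n)=(4-o(1))^{2^n}$.
\end{theorem}

We adapt the argument by which Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{kkmpsu} proved that Reed--Muller codes achieve capacity. It relies on the following consequence of Russo's formula and Talagrand's inequality \cite[Cor.~1.2]{talagrand}. Consider an increasing event for independent bits of mean $p\in(0,1)$. Let $g(p)$ be its probability, and let $I_x(p)$ be the probability that the bit $x$ is pivotal. Then, for an absolute constant $\kappa>0$,
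\begin{equation}\label{eqn:talagrand}
g'(p)=\sum_xI_x(p)\ge\kappa\,g(p)\big(1-g(p)\big)\log\frac1{\max_xI_x(p)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Clearly $t(n)\le2^{2^\nu}$. The sets $E_k$ with $0<|k-\nu/2|\le\nu^{2/3}$ contain all but $o(2^\nu)$ of the faces. So it suffices to prove that $\log_2t_k\ge(1-o(1))|E_k|$, uniformly for these $k$.

Put $m=|E_k|$ and $\theta=k/\nu$. Let $Y_p\subseteq E_k$ contain each element independently with probability $p$. Fix $e\in E_k$, and let $g(p)$ be the probability that $e$ is spanned by $Y_p\setminus\{e\}$. By symmetry this does not depend on $e$.

The orbits of the stabiliser of $e$ on $E_k\setminus\{e\}$ have sizes $\binom kj\binom{\nu-k}j$, for $1\le j\le\min(k,\nu-k)$. Since $k\neq\nu/2$, these are all at least $\nu/2$. Hence $\max_xI_x(p)\le2g'(p)/\nu$. If $g'(p)\le\sqrt\nu/2$, then \eqref{eqn:talagrand} gives
$$g'(p)\ge\tfrac\kappa2\,g(p)\big(1-g(p)\big)\log\nu .$$
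For large $\nu$ this holds trivially when $g'(p)>\sqrt\nu/2$ as well. Integrating, we find
$$\int_0^1g(1-g)\le\eta,\qquad\text{where }\eta=\frac2{\kappa\log\nu}.$$

The expected rank of $Y_p$ has derivative $m(1-g(p))$, and increases from $0$ to $\theta m$. Therefore $\int_0^1(1-g)=\theta$, that is, $\int_0^\theta g=\int_\theta^1(1-g)$. Since $g$ is increasing, the first of these two integrals is at most $2\eta$ if $g(\theta)\le1/2$, and the second is at most $2\eta$ otherwise. So both are at most $2\eta$.

Any $Y\subseteq E_k$ can be turned into a spanning tree by removing $|Y|-\rk Y$ elements and adding $\theta m-\rk Y$. For $Y=Y_{1/2}$, the expected number of changes is
$$m\int_0^{1/2}g+m\int_{1/2}^1(1-g)\le\varepsilon m,\qquad\text{where }\varepsilon=4\eta+\nu^{-1/3}.$$
By Markov's inequality, at least half of the subsets of $E_k$ differ from a spanning tree in at most $2\varepsilon m$ elements. Thus
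$$t_k\sum_{j\le2\varepsilon m}\binom mj\ge2^{m-1},$$
and the sum is $2^{o(m)}$ because $\varepsilon\to0$.
\end{proof}

Together with Theorem~\ref{thm:simplexintro}, this gives the following.

\begin{corollary}
The proportion of sequences of spanning trees of $\Delta^n$ that come from a perfect dMf is $(c/4+o(1))^{2^n}$, where $c/4<1$.
\end{corollary}
\bigskip

The second comparison concerns the \emph{matching complex}, whose simplices are all the matchings on the poset graph, and the \emph{discrete Morse complex}, which is the subcomplex of acyclic matchings. A smooth function can be made Morse by a small perturbation, and it is noted in \cite[Sec.~7]{cy} that this has no general discrete counterpart. On the simplex it fails as badly as possible: to make a typical perfect matching acyclic, one has to discard almost all of it.

\begin{proposition}\label{prop:far}
Let $\nu\ge2$. With probability at least $1-\exp(-2^\nu/3)$, a uniformly random perfect matching on $Q_\nu$ shares at most a proportion $4/\log\nu$ of its edges with any acyclic matching.
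\end{proposition}
\begin{proof}
Put $M=2^\nu$, so that a perfect matching has $M/2$ edges. By the theorem of Egorychev and Falikman \cite{egorychev,falikman}, a doubly stochastic matrix of order $m$ has permanent at least $m!/m^m\ge e^{-m}$. As $Q_\nu$ is bipartite and $\nu$-regular, it has at least $(\nu/e)^{M/2}$ perfect matchings.

A subset of an acyclic matching is acyclic, and $Q_\nu$ has at most $3^M$ acyclic matchings by the argument of Proposition~\ref{prop:type}. One with $\ell$ edges is contained in at most $\nu^{M/2-\ell}$ perfect matchings. So the proportion of perfect matchings containing an acyclic matching with more than $2M/\log\nu$ edges is at most
$$3^M\cdot e^{-2M}\cdot e^{M/2}\le e^{-M/3}.$$
\end{proof}

Two questions are left open. The first is to determine $c$, or at least to find upper bounds converging to it, to complement the lower bounds $f(n)^{1/2^n}$. The second is to find the best constant in the Gap theorem, and to decide whether large simplices attain it.

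\end{document}
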